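\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\be}{\mathbf e}
\newcommand{\w}{\mathrm w}
\newcommand{\sT}{\mathsf T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf\large Two-Sided Finite Sample Theory for Covariance Operators of Functional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite sample theory for high-dimensional functional time series usually describes dependence by a stability measure, and gives only sufficient conditions. We identify a quantity that is necessary and sufficient. Split the covariance operator $\Sigma$ into $n$ frequency bands, and let $\Delta_n$ be the largest band trace plus a logarithmically weighted maximum of the band norms. For every stationary Gaussian process in a separable Hilbert space, the expected top eigenvalue of the sample covariance operator is of order $\|\Sigma\|+\Delta_n$, with universal constants. The sample covariance is consistent in relative operator norm if and only if $\Delta_n=o(\|\Sigma\|)$. Nothing is assumed about dimension, memory or the existence of a spectral density. Under an effective rank condition we also find the exact order of the error, which extends the Koltchinskii--Lounici theorem to time series. The upper bounds hold for sub-Gaussian functional linear processes and have analogues for cross-(auto)covariances. The main tool is a dimension-free inequality for Gaussian operators. It extends the theorem of Lata{\l}a, van Handel and Youssef from independent entries to independent columns with arbitrary covariances.
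\end{abstract}

\section{Introduction}

A high-dimensional functional time series records a vector of curves $X_t=(X_{t1},\dots,X_{tp})$ at times $t=1,\dots,n$. We regard $X_t$ as a centered element of a separable Hilbert space $\cH$. Functional principal component analysis (FPCA), functional regression and forecasting all start by replacing $\Sigma=\E(X_t\otimes X_t)$ with
\[
\widehat\Sigma=\frac1n\sum_{t=1}^nX_t\otimes X_t .
\]
How long must the series be for this replacement to be accurate in operator norm? For independent Gaussian observations, Koltchinskii and Lounici (2017) proved that
\begin{equation}\label{KL}
\E\|\widehat\Sigma-\Sigma\|\asymp\sqrt{\frac{\|\Sigma\|\tr\Sigma}{n}}+\frac{\tr\Sigma}{n}.
\end{equation}

For dependent observations, Guo and Qiao (2023) and Fang, Guo and Qiao (2022), hereafter FGQ, use the functional stability measure $\cM$. It is the smallest constant such that the spectral density is at most $\cM\Sigma$ at every frequency. FGQ show that fixed bilinear forms of sample cross-covariances concentrate at a scale proportional to such measures. They build a theory of FPCA and sparse functional regression on these bounds.

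The bounds are one-sided, and $\cM$ cannot determine the answer to our question. Consider three Gaussian processes, each with $q$ independent principal component scores of unit variance, where $q\to\infty$ and $q$ divides $n$.
\begin{enumerate}[(A)]
\item Every score has its spectrum spread uniformly over $|\theta|\le\pi/q$.
\item The first score is as in (A), and the others are white noise.
\item The $l$-th score has its spectrum spread uniformly over $(l-1)\pi/q<|\theta|\le l\pi/q$.
\end{enumerate}
All three have $\Sigma=I_q$ and $\cM=q$. Yet we shall see that $\widehat\Sigma$ is consistent exactly when $n\gg q^2$, $n\gg q$ and $n\gg q\log q$, respectively.

The task is therefore (i) to find the feature of the dependence that governs $\widehat\Sigma$ for each individual process, and (ii) to do so with no loss in the dimension, which is infinite for curves. This paper makes three contributions.
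\begin{itemize}
\item First, we introduce the band energy measure $\Delta_n$. For every stationary Gaussian process we prove that
\[
\E\|\widehat\Sigma\|\asymp\|\Sigma\|+\Delta_n,\qquad
\Delta_n\lesssim\E\|\widehat\Sigma-\Sigma\|\lesssim\sqrt{\|\Sigma\|\Delta_n}+\Delta_n .
\]
This characterizes consistency completely. Under an effective rank condition we obtain a two-sided formula for the error that contains (\ref{KL}).
\item Second, we prove deviation bounds in operator norm for cross-(auto)covariances of sub-Gaussian functional linear processes. They need no summability of coefficients and no cross-spectral measure. They sharply reduce the sample size needed for FPCA and for sparse eigenvalue conditions.
\item Third, we prove the dimension-free inequality for Gaussian operators on which the results about $\Delta_n$ rest. It determines, up to universal constants, the norm of any Gaussian matrix with independent columns.
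\end{itemize}

{\bf Literature review}. Spectral stability measures were introduced for scalar series by Basu and Michailidis (2015). Operator norm bounds under weak dependence appear in Banna, Merlev\`ede and Youssef (2016) and Han and Li (2020). These are upper bounds in terms of mixing-type rates. They do not characterize the error of a given process.

The closest results come from random matrix theory. Lata{\l}a, van Handel and Youssef (2018) determined the norm of a Gaussian matrix with independent entries. In our setting this corresponds to spectral density operators that commute. Cai, Han and Zhang (2022) studied the associated Wishart matrices. Dimension-free bounds for sums of rank-one terms with fixed directions are in van Handel (2018). For arbitrary covariance structures, Bandeira, Boedihardjo and van Handel (2023) and Bandeira, Cipolloni, Schr\"oder and van Handel (2024) give bounds with sharp leading terms. Their remainders involve powers of the logarithm of the ambient dimension, so they do not give necessary and sufficient conditions for all processes.

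Our proofs borrow several ideas. Bounding matrix sums through creation and annihilation operators goes back to Haagerup and Pisier (1993) and Nou (2004). We believe this device has also been used recently for bounds of the Bandeira--Boedihardjo--van Handel type, and we claim no priority for the dimension-dependent estimates that it gives by itself. Smoothing a maximum by a Gibbs state is standard; see Zhivotovskiy (2024) for a related variational approach. The comparison of two quantum Fisher informations used below is classical (Petz, 1996). The reduction from sub-Gaussian to Gaussian variables follows Adamczak, Lata{\l}a and Meller (2020). To our knowledge, the weighted combination of these tools that removes the dimension is new, as are the two-sided results for time series.

{\bf Outline}. Section~\ref{sec.theory} defines $\Delta_n$ and states the finite sample theory. Section~\ref{sec.hd} applies it to high-dimensional FPCA and regression. Section~\ref{sec.disc} lists what remains open. The proofs are in the appendix.

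{\bf Notation}. Hilbert spaces are real and separable, and are complexified when necessary. We write $(x\otimes y)z=\la y,z\ra x$. For operators, $\|\cdot\|$ is the operator norm, $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm and $\preceq$ is the semidefinite order. The letters $c,C$ denote positive universal constants, which may change between lines. The symbols $\lesssim$ and $\asymp$ hide universal constants unless stated otherwise. For a non-negative vector $a$ with decreasing rearrangement $a_{(1)}\ge a_{(2)}\ge\cdots$, put
\[
\w(a)=\max_k\,a_{(k)}\log(k+1).
\]
For a matrix $V\succeq0$, $\w(V)$ is this quantity for its eigenvalues.

\section{Finite sample theory}\label{sec.theory}

We first define the dependence measure and the class of processes. We then give the bounds for covariances and cross-covariances, and finally the Gaussian inequality behind them.

\subsection{Band energy measure}

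Let $\{X_t\}_{t\in\mathbb Z}$ be centered and weakly stationary in $\cH$, with $0<\E\|X_t\|^2<\infty$. Put $\Sigma_h=\E(X_{t+h}\otimes X_t)$ and $\Sigma=\Sigma_0$. There is a spectral measure $F$ on $(-\pi,\pi]$, with values in the non-negative trace-class operators, such that $\Sigma_h=\int e^{ih\theta}F(d\theta)$ (van Delft and Eichler, 2020). When a density exists we write $F(d\theta)=f_\theta\,d\theta/(2\pi)$, so that white noise has $f_\theta=\Sigma$.

\begin{definition}
For $k=1,\dots,n$, let $B_k=\{\theta:(k-1)\pi/n<|\theta|\le k\pi/n\}$, with $0$ added to $B_1$. Put $\Sigma^{[k]}=F(B_k)$ and $a_k=\|\Sigma^{[k]}\|$. The band energy measure is
\[
\Delta_n=\max_{k\le n}\tr\Sigma^{[k]}+\max_{k\le n}\,a_{(k)}\log(k+1).
\]
For $u\ge1$ we also write $\Delta_n(u)=\Delta_n+u\,a_{(1)}$.
\end{definition}

\begin{remark}
\begin{enumerate}[(a)]
\item The real operator $\Sigma^{[k]}$ is the covariance of the part of $X_t$ in the $k$-th band, and $\sum_k\Sigma^{[k]}=\Sigma$. The measure $\Delta_n$ is always finite.
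\item If the stability measure is finite, then $\Sigma^{[k]}\preceq\cM\Sigma/n$. Hence $\Delta_n\le\cM\{\tr\Sigma+\|\Sigma\|\log(n+1)\}/n$. This can be a large overestimate, because it charges every direction for the most persistent one.
\end{enumerate}
\end{remark}

\subsection{Sub-Gaussian functional linear process}

Let $\{Y_t\}$ be a second process, with values in a Hilbert space $\cH'$. Superscripts $X$ and $Y$ indicate the process to which a quantity refers.

\begin{condition}\label{con.lin}
Each of $\{X_t\}$ and $\{Y_t\}$ is weakly stationary, and
\[
X_t=\sum_i\xi_ix_{ti},\qquad Y_t=\sum_i\xi_iy_{ti}
\]
in mean square. Here $x_{ti}$ and $y_{ti}$ are deterministic. The $\xi_i$ are countably many independent real variables with mean zero, variance one and $\E\exp(\xi_i^2/K^2)\le2$.
\end{condition}

Every jointly Gaussian pair of centered stationary processes satisfies Condition~\ref{con.lin} with a universal $K$. The condition also covers the functional linear processes of FGQ when the Karhunen--Lo\`eve scores of the innovations are independent, as they are taken to be in FGQ's proofs. No decay of the moving average coefficients is needed beyond mean square convergence.

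\subsection{Two-sided bounds on sample covariance operator}

Let $I_n(\theta)=\|n^{-1}\sum_{t=1}^nX_te^{-it\theta}\|^2$ be the rescaled periodogram. The following is our main result.

\begin{theorem}\label{th.main}
Let $\{X_t\}$ be any centered stationary Gaussian process in $\cH$. For every $n\ge1$,
\begin{gather}
\E\sup_\theta I_n(\theta)\asymp\Delta_n,\label{main1}\\
\E\|\widehat\Sigma\|\asymp\|\Sigma\|+\Delta_n,\label{main2}\\
\Delta_n\lesssim\E\|\widehat\Sigma-\Sigma\|\lesssim\sqrt{\|\Sigma\|\Delta_n}+\Delta_n .\label{main3}
\end{gather}
In particular, along any sequence of such processes and sample sizes, $\|\widehat\Sigma-\Sigma\|/\|\Sigma\|\to0$ in probability if and only if $\Delta_n/\|\Sigma\|\to0$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The inequality $\|\widehat\Sigma\|\ge\sup_\theta I_n(\theta)$ is trivial: a single strong sinusoid creates a large sample eigenvalue. The theorem says that this is the only obstruction to consistency.
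\item For a bounded operator $R$, the process $\{RX_t\}$ is again stationary. Taking $R=(\Sigma+\mu I)^{-1/2}$ gives a necessary and sufficient condition for the relative approximation used in FPCA and ridge regression.
\item In examples (A), (B) and (C), $\Delta_n$ is of order
\[
\frac{q^2+q\log(1+n/q)}n,\qquad\frac{q\log(1+n/q)}n,\qquad\frac{q\log(n+1)}n ,
\]
respectively. This gives the three thresholds stated in the introduction. Example (C) shows that the logarithm in $\Delta_n$ is needed.
\end{enumerate}
\end{remark}

We next locate the error between the two sides of (\ref{main3}). Define
\[
Q_n=\sum_{|h|<n}\Big(1-\frac{|h|}n\Big)\tr(\Sigma_h)\,\Sigma_h\succeq0,\qquad r_n=\frac{\tr Q_n}{\|Q_n\|}.
\]

\begin{condition}\label{con.rank}
The spectral density exists, and there is $A\ge1$ such that $\|f_\theta\|\log(er_n)\le A\tr f_\theta$ for almost every $\theta$.
\end{condition}

Condition~\ref{con.rank} asks only that the effective rank at each frequency be at least a constant times the logarithm of an overall effective rank.

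\begin{theorem}\label{th.exact}
Let $\{X_t\}$ be centered, stationary and Gaussian, and suppose that Condition~\ref{con.rank} holds. Then, with constants depending only on $A$,
\begin{equation}\label{exact}
\E\|\widehat\Sigma-\Sigma\|\asymp\sqrt{\frac{\|Q_n\|}n}+\max_{k\le n}\tr\Sigma^{[k]} .
\end{equation}
If Gaussianity is replaced by Condition~\ref{con.lin}, the upper bound holds with an extra factor $K^2$.
\end{theorem}

\begin{remark}
Let $f_\theta=\varphi(\theta)\Sigma$ for a scalar function $\varphi$, and let $r=\tr\Sigma/\|\Sigma\|$. Then $r_n=r$, and Condition~\ref{con.rank} holds with $A=1$. The case $\varphi\equiv1$ is (\ref{KL}). If $\varphi(\theta)\propto|\theta|^{-2d}$ with $0<d<1/4$, the process has long memory and $\cM=\infty$. Its error is of order $\|\Sigma\|(\sqrt{r/n}+rn^{2d-1})$, with constants depending on $d$.
\end{remark}

\subsection{Concentration bounds on sample cross-(auto)covariance operator}

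For an integer $h$, let $\widehat\Sigma_h^{X,Y}=n^{-1}\sum_{t=1}^nX_t\otimes Y_{t+h}$ and $\Sigma_h^{X,Y}=\E\widehat\Sigma_h^{X,Y}$.

\begin{theorem}\label{th.cross}
Suppose that Condition~\ref{con.lin} holds. For every $h$ and $u\ge1$, with probability at least $1-e^{-u}$,
\[
\|\widehat\Sigma_h^{X,Y}-\Sigma_h^{X,Y}\|\le CK^2\Big\{\sqrt{\|\Sigma^X\|\Delta_n^Y(u)}+\sqrt{\|\Sigma^Y\|\Delta_n^X(u)}+\sqrt{\Delta_n^X(u)\Delta_n^Y(u)}\Big\}.
\]
The expectation obeys the same bound with $\Delta_n$ in place of $\Delta_n(u)$.
\end{theorem}

\begin{remark}
Theorem~1 of FGQ controls one fixed pair of directions, whereas Theorem~\ref{th.cross} controls all pairs at once. The bound is uniform in $h$ and involves only the two marginal spectra.
\end{remark}

\subsection{Dimension-free bound for Gaussian operators}

\begin{definition}
Let $G:\R^N\to\cH$ be a centered random operator. An $N\times N$ matrix $V\succeq0$ dominates $G$ if $\E\la M,G\ra_{\HS}^2\le\tr(MVM^*)$ for every $M:\R^N\to\cH$.
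\end{definition}

\begin{theorem}\label{th.gauss}
If $G$ is centered Gaussian and $V$ dominates $G$, then
\[
\E\|G\|^2\le8\|\E GG^*\|+4\|\E G^*G\|+17\,\w(V).
\]
\end{theorem}

\begin{corollary}\label{cor.col}
If $G$ has independent columns $Z_k\sim N(0,\Gamma_k)$, with arbitrary trace-class covariance operators $\Gamma_k$, then
\[
\E\|G\|^2\asymp\Big\|\sum_k\Gamma_k\Big\|+\E\max_k\|Z_k\|^2 .
\]
\end{corollary}

For diagonal $\Gamma_k$, this is the rectangular form of the operator norm theorem of Lata{\l}a, van Handel and Youssef (2018). Our proof does not use their result.

\section{High-dimensional FPCA and functional regression}\label{sec.hd}

Let $X_t=(X_{t1},\dots,X_{tp})$ have a spectral density. Write $\Sigma_{jj}$ and $f_{jj,\theta}$ for the diagonal blocks. Call $\Phi=(\Phi_1,\dots,\Phi_p)$ $s$-sparse if at most $s$ of its component functions are non-zero. For $\mu>0$, let $D_\mu$ be block diagonal with blocks $\Sigma_{jj}+\mu I$.

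Let $\cM_s$ and $\kappa_s$ be the smallest constants such that
\[
\la\Phi,f_\theta\Phi\ra\le\cM_s\la\Phi,\Sigma\Phi\ra,\qquad\la\Phi,\Sigma\Phi\ra\le\kappa_s\la\Phi,D_\mu\Phi\ra
\]
for all $s$-sparse $\Phi$ and almost all $\theta$. Thus $\cM_s$ is the sparse stability measure used by FGQ, and $\kappa_s\le s$. Finally, put
\[
N_\mu=\max_j\operatorname*{ess\,sup}_\theta\tr\{(\Sigma_{jj}+\mu I)^{-1}f_{jj,\theta}\}.
\]

\begin{proposition}\label{pr.hd}
Suppose that Condition~\ref{con.lin} holds for $\{X_t\}$, let $1\le s\le p$, and put
\[
\delta=\frac{sN_\mu+\kappa_s\cM_s\{s\log(ep)+\log(n+1)\}}n,\qquad\epsilon=CK^2(\sqrt{\kappa_s\delta}+\delta).
\]
With probability at least $1-(ep)^{-s}$,
\begin{equation}\label{rip}
|\la\Phi,(\widehat\Sigma-\Sigma)\Phi\ra|\le\epsilon\la\Phi,D_\mu\Phi\ra\quad\text{for all $s$-sparse }\Phi .
\end{equation}
On this event, the ordered eigenvalues of $\widehat\Sigma_{jj}$ and $\Sigma_{jj}$ satisfy $|\widehat\omega_{jl}-\omega_{jl}|\le\epsilon(\omega_{jl}+\mu)$ for all $j$ and $l$.
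\end{proposition}

\begin{remark}
\begin{enumerate}[(a)]
\item Let $K$ be bounded and $\omega_{jl}\asymp l^{-\alpha}$ with $\alpha>1$. Take $\mu=q^{-\alpha}$ and $s=1$. The first $q$ eigenvalues of all $p$ components are then consistent in relative error once $n\gg N_\mu+\cM_1\log(np)$. We always have $N_\mu\le C_\alpha\cM_1q$, and $N_\mu$ can be as small as $q+\cM_1$ in order. The FPCA bounds of FGQ assume $n\gtrsim\cM_1^2q^{4\alpha+2}\log(pq)$ and an eigengap condition. In that range they give a faster rate for individual eigenvalues.
\item For functional linear lagged regression, apply (\ref{rip}) to the stacked process $(X_t,\dots,X_{t-L})$. When $\kappa_s$ and $\cM_s$ are bounded, this controls the sparse eigenvalues of the Gram operator at a sample size linear in $s$. The corresponding requirement in Theorem~4 of FGQ is quadratic in $s$.
\end{enumerate}
\end{remark}

\section{Discussion}\label{sec.disc}

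Three questions remain open. First, Theorem~\ref{th.main} settles consistency and the order of the top eigenvalue for every Gaussian process, but we obtain the exact order of a small error only under Condition~\ref{con.rank}. Second, regression often needs only a lower bound on $\widehat\Sigma$, which may hold under a weaker condition than two-sided consistency. Third, our upper bounds require linearity and sub-Gaussian tails, and our lower bounds require Gaussianity. For nonlinear or heavy-tailed processes the spectrum alone cannot be expected to give the answer.

\section*{Appendix}
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section{Proofs of theoretical results in Section~\ref{sec.theory}}

The theorems are proved in Appendix~\ref{ap.thm}, in logical order. They use Lemmas~\ref{lm.cross}--\ref{lm.dec}, which are proved independently in Appendix~\ref{ap.lem}, and the standard facts (E1)--(E5) listed in Appendix~\ref{ap.known}.

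Let $\bX:\R^n\to\cH$ be the operator with columns $n^{-1/2}X_t$. Then $\widehat\Sigma=\bX\bX^*$ and $\E\bX\bX^*=\Sigma$. Put $T=\E\bX^*\bX$ and $\be_\theta=n^{-1/2}(e^{-it\theta})_{t\le n}$, so that $I_n(\theta)=\|\bX\be_\theta\|^2$.

For $M:\R^n\to\cH$ with columns $m_t$, write $\widehat m(\theta)=\sum_tm_te^{-it\theta}$. For such $M$ and for a real $n\times n$ matrix $R$, the spectral representation gives
\begin{equation}\label{spec}
\E\la M,\bX\ra_{\HS}^2=\frac1n\int\la\widehat m(\theta),F(d\theta)\widehat m(\theta)\ra,\qquad
\E\bX R\bX^*=\int\la\be_\theta,R\be_\theta\ra F(d\theta).
\end{equation}
For an even function $b\ge0$, let $\sT(b)$ be the Toeplitz matrix defined by $\la x,\sT(b)x\ra=(2\pi)^{-1}\int b|\widehat x|^2d\theta$.

In proving upper bounds we may assume that $\cH$ and $\cH'$ are finite-dimensional. Indeed, an orthogonal projection preserves domination and does not increase $T$, $\|\Sigma\|$, $\Delta_n(u)$ or $\|\E\bX R\bX^*\|$ for $R\succeq0$. The norms to be bounded converge monotonically along increasing projections.

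\subsection{Proofs of theorems}\label{ap.thm}

\paragraph{Proof of Theorem~\ref{th.gauss}}
The idea is to apply Lemma~\ref{lm.herm}(c) to a smooth substitute for the top singular vector of $G$.

Write $G=\sum_ig_iA_i$ with independent standard normal $g_i$. Let $\sigma^2=4\|\E GG^*\|+2\|\E G^*G\|$ and $w=\w(V)$. We may assume $G\ne0$, so that $w>0$. Let $e_1,\dots,e_N$ be orthonormal eigenvectors of $V$, in decreasing order of eigenvalue. Add an auxiliary vector $e_0$, and define $R:\R^{N+1}\to\R^N$ by
\[
Re_0=0,\qquad Re_k=\sqrt{\log(k+1)}\,e_k\quad(k\ge1).
\]
Then $R^*VR\preceq wI$. The matrix $L=R^*R$ satisfies $\tr e^{-2L}\le\pi^2/6<e^{1/2}$.

Set $\beta=1/(6w)$ and $\kappa=2\sigma^2+12w$. Define the following functions of $g$:
\[
M=\beta R^*(G^*G-\kappa I)R,\qquad\Psi=\log\tr e^M,\qquad\rho=e^{M-\Psi I},\qquad\psi=R\rho^{1/2}.
\]
Since $Me_0=0$, we have $\Psi\ge\lambda_{\max}(M)\ge0$. Put
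\[
x=\E\|G\psi\|_{\HS}^2=\E\tr(\rho R^*G^*GR),\qquad y=\E\|\psi\|_{\HS}^2=\E\tr(\rho L).
\]

\emph{Step 1: the gradient of $\rho^{1/2}$.} We have $\partial_i\Psi=\tr(\rho\,\partial_iM)$. Let $H_i=\partial_iM-(\partial_i\Psi)I$, and work in an eigenbasis of $\rho$ with eigenvalues $\rho_a$. The formula for the derivative of the matrix exponential gives
\[
(\partial_i\rho)_{ab}=(H_i)_{ab}\frac{\rho_a-\rho_b}{\log\rho_a-\log\rho_b},\qquad
(\partial_i\rho^{1/2})_{ab}=(H_i)_{ab}\frac{\sqrt{\rho_a}-\sqrt{\rho_b}}{\log\rho_a-\log\rho_b},
\]
with the quotients extended by continuity. The logarithmic mean of $\sqrt{\rho_a}$ and $\sqrt{\rho_b}$ is at most their arithmetic mean. Therefore
\[
\Big(\frac{\sqrt{\rho_a}-\sqrt{\rho_b}}{\log\rho_a-\log\rho_b}\Big)^2\le\frac14\,\frac{\rho_a-\rho_b}{\log\rho_a-\log\rho_b},
\]
and so $\|\partial_i\rho^{1/2}\|_{\HS}^2\le\frac14\tr(H_i\,\partial_i\rho)$.

Since $\tr\partial_i\rho=0$ and $\partial_i^2M=2\beta R^*A_i^*A_iR\succeq0$,
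\[
\partial_i^2\Psi=\tr(H_i\,\partial_i\rho)+\tr(\rho\,\partial_i^2M)\ge4\|\partial_i\rho^{1/2}\|_{\HS}^2 .
\]
All these derivatives grow at most polynomially. Also $\sum_ig_i\partial_iM=2\beta R^*G^*GR$. Gaussian integration by parts now yields
\begin{equation}\label{fisher}
\sum_i\E\|\partial_i\rho^{1/2}\|_{\HS}^2\le\frac14\sum_i\E\,g_i\partial_i\Psi=\frac{\beta x}2 .
\end{equation}

\emph{Step 2: the energy.} Apply Lemma~\ref{lm.herm}(c) to each column of $\psi$. By $R^*VR\preceq wI$ and (\ref{fisher}),
\[
x\le\sigma^2y+6w\cdot\frac{\beta x}2=\sigma^2y+\frac x2 .
\]
Hence $x\le2\sigma^2y$.

\emph{Step 3: the entropy.} We have $\Psi=\tr(\rho M)-\tr(\rho\log\rho)$. The Gibbs variational principle gives $-\tr(\rho\log\rho)\le2\tr(\rho L)+\log\tr e^{-2L}$. Therefore
\[
\E\Psi\le\beta(x-\kappa y)+2y+\tfrac12\le-12w\beta y+2y+\tfrac12=\tfrac12 .
\]
Finally, $M\preceq\Psi I$ and $\log(k+1)\ge\log2$ for $k\ge1$. These imply $\|G\|^2\le\kappa+\Psi/(\beta\log2)$. Thus $\E\|G\|^2\le2\sigma^2+12w+3w/\log2\le2\sigma^2+17w$. $\square$

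\paragraph{Proof of Corollary~\ref{cor.col}}
The matrix $V=\operatorname{diag}(\|\Gamma_k\|)$ dominates $G$. Also $\E G^*G=\operatorname{diag}(\tr\Gamma_k)$ and $\E GG^*=\sum_k\Gamma_k$.

The maximum of $j$ independent $\chi^2_1$ variables has mean at least $c\log(j+1)$. Projecting each $Z_k$ on a leading eigenvector of $\Gamma_k$ therefore gives
\[
\E\max_k\|Z_k\|^2\gtrsim\max_k\tr\Gamma_k+\w(V).
\]
The upper bound now follows from Theorem~\ref{th.gauss}. For the lower bound, $\E\|G\|^2\ge\|\E GG^*\|$ and $\|G\|\ge\max_k\|Z_k\|$. $\square$

\paragraph{Proof of Theorem~\ref{th.cross}}
Let $\bY$ be the data operator of $Y_{1+h},\dots,Y_{n+h}$. The shift does not change the spectral measure. Under Condition~\ref{con.lin} we can write $\bX=\sum_i\xi_iA_i$ and $\bY=\sum_j\xi_jA_j'$, so the error equals $\sum_{i,j}(\xi_i\xi_j-\delta_{ij})A_iA_j'^*$.

By Lemma~\ref{lm.dec}, at the cost of a factor $CK^2$ it suffices to bound the moments of $\|\bX\bY^*\|$ when $\bX$ and $\bY$ are independent and Gaussian, with unchanged marginal covariances. Let $T_X$ be the matrix $T$ for $\bX$, and let $V_X$ be the dominating matrix from Lemma~\ref{lm.band}. Put $J=\sup_\theta\|\bY\be_\theta\|$.

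Condition on $\bY$ and let $G=\bX\bY^*$. By (\ref{spec}),
\[
\E_XGG^*=\int\|\bY\be_\theta\|^2F^X(d\theta)\preceq J^2\Sigma^X,\qquad\E_XG^*G=\bY T_X\bY^* .
\]
Since $\la M,G\ra_{\HS}=\la M\bY,\bX\ra_{\HS}$, the matrix $\bY V_X\bY^*$ dominates $G$. Its $k$-th eigenvalue is at most $\|\bY\|^2$ times that of $V_X$. Theorem~\ref{th.gauss}, Lemma~\ref{lm.band} and (E1) give
\[
(\E_X\|G\|^u)^{1/u}\lesssim\|\Sigma^X\|^{1/2}J+\Delta_n^X(u)^{1/2}\|\bY\| .
\]
The same three results give
\[
(\E J^u)^{1/u}\lesssim\Delta_n^Y(u)^{1/2},\qquad(\E\|\bY\|^u)^{1/u}\lesssim\{\|\Sigma^Y\|+\Delta_n^Y(u)\}^{1/2}.
\]
So the $L^u$ norm of the error is bounded by the expression in the theorem. Markov's inequality gives the probability bound. For the expectation take $u=1$, and note that $\Delta_n(1)\le2\Delta_n$. $\square$

\paragraph{Proof of Theorem~\ref{th.main}}
The upper bound in (\ref{main1}) is Lemma~\ref{lm.band}(c). The one in (\ref{main2}) follows from Theorem~\ref{th.gauss} and Lemma~\ref{lm.band}(a,b). The one in (\ref{main3}) is Theorem~\ref{th.cross} with $Y=X$ and $h=0$. We turn to the lower bounds.

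Each band is symmetric, so $F(\cdot\cap B_k)$ is the spectral measure of a real stationary Gaussian process. We may therefore write $\bX=\sum_k\bX_k$, where the $\bX_k$ are the data operators of independent processes with these spectral measures.

Let $\theta_k=k\pi/n$ and $\zeta_k=\bX_k\be_{\theta_k}$. For $\theta\in B_k\cap[0,\pi]$ we have $|\theta-\theta_k|\le\pi/n$, and hence $|\la\be_\theta,\be_{\theta_k}\ra|^2\ge4/\pi^2$. For real $z\in\cH$, the measure $\la z,F(d\theta)z\ra$ is symmetric. It follows that
\begin{equation}\label{zeta}
\E|\la z,\zeta_k\ra|^2\ge\frac2{\pi^2}\la z,\Sigma^{[k]}z\ra .
\end{equation}
Summing over an orthonormal basis gives $\E\|\zeta_k\|^2\gtrsim\tr\Sigma^{[k]}$.

Let $z_k$ be a leading unit eigenvector of $\Sigma^{[k]}$. By (\ref{zeta}), the real or the imaginary part of $\la z_k,\zeta_k\ra$ is Gaussian with variance at least $a_k/\pi^2$. These variables are independent across $k$. As in the proof of Corollary~\ref{cor.col},
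\begin{equation}\label{maxzeta}
\E\max_k\|\zeta_k\|^2\gtrsim\Delta_n .
\end{equation}

L\'evy's inequality (E2), applied to the norm $\sup_\theta\|\bX\be_\theta\|$, gives $\E\sup_\theta I_n\ge\frac12\E\max_k\|\zeta_k\|^2$. This proves (\ref{main1}). Then (\ref{main2}) follows from $\|\widehat\Sigma\|\ge\sup_\theta I_n$ and $\E\|\widehat\Sigma\|\ge\|\Sigma\|$.

For (\ref{main3}), let $\mathcal E=\E\|\widehat\Sigma-\Sigma\|$ and $S_k=\bX_k\bX_k^*-\Sigma^{[k]}$. Multiplying the $\bX_k$ by independent random signs preserves the law of $\bX$. Averaging $\bX\bX^*$ over these signs removes the cross terms, so $\mathcal E\ge\E\|\sum_kS_k\|$ by Jensen's inequality. The $S_k$ are independent and centered, so (E2) gives $\E\max_k\|S_k\|\le4\mathcal E$. Since $\|S_k\|\ge\|\zeta_k\|^2-a_k$, (\ref{maxzeta}) yields
\[
c\Delta_n\le4\mathcal E+a_{(1)} .
\]

It remains to show that $a_{(1)}\lesssim\mathcal E$. Let $\Gamma$ be the covariance matrix of the Gaussian vector $\bX_k^*z_k\in\R^n$. By (\ref{zeta}), $\|\Gamma\|\ge2a_k/\pi^2$. The variance of $\la z_k,S_kz_k\ra$ is $2\|\Gamma\|_{\HS}^2\gtrsim a_k^2$. By (E4), $a_k\lesssim\E\|S_k\|\le4\mathcal E$. This proves (\ref{main3}).

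Finally, (E4) and the Paley--Zygmund inequality give $P(\|\widehat\Sigma-\Sigma\|\ge\mathcal E/2)\ge c$. Together with (\ref{main3}), this proves the statement about consistency. $\square$

\paragraph{Proof of Theorem~\ref{th.exact}}
By (\ref{spec}), $V=\sT(\|f\|)/n$ dominates $\bX$, and $T=\sT(\tr f)/n$. Thus Condition~\ref{con.rank} gives $\log(er_n)V\preceq AT$. Direct calculation gives
\[
\E\bX T\bX^*=Q_n/n,\qquad\|T\|_{\HS}^2=\tr Q_n/n .
\]

\emph{Upper bound.} By Lemma~\ref{lm.dec} it suffices to bound $\E\|S\|$, where $S=\bX\bX'^*$. Here $\bX=\sum_ig_iA_i$ and $\bX'=\sum_jg_j'A_j$ are independent Gaussian copies. We pass to a finite-dimensional projection, but keep the original $T$, $V$ and $Q_n$, which remain valid upper bounds.

Let $m=\lceil\log(er_n)\rceil$ and $\Lambda=(1+2A)T+\varepsilon I$ with $\varepsilon>0$. Then $\Lambda\succeq T+mV$. Let $\mathcal P_m$ be the space of $\cH$-valued polynomials of degree at most $m$ in each of $g$ and $g'$. For $\phi\in\mathcal P_m$ with $\|\phi\|_2=1$, write $\bX^*\phi=\phi^\uparrow+\phi^\downarrow$, where
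\[
\phi^\uparrow=\sum_iA_i^*\partial_i^*\phi,\qquad\phi^\downarrow=\sum_iA_i^*\partial_i\phi .
\]
Lemma~\ref{lm.herm}(a) with duality, and Lemma~\ref{lm.herm}(b) with $B=\Lambda^{1/2}$, give
\[
\|\Lambda^{-1/2}\phi^\downarrow\|_2\le1,\qquad\|\Lambda^{1/2}\phi^\uparrow\|_2^2\le\|\E\bX\Lambda\bX^*\|+\|\Lambda\|^2 .
\]
For $\chi\in\mathcal P_m$ with $\|\chi\|_2=1$, split $\bX'^*\chi=\chi^\uparrow+\chi^\downarrow$ in the same way, using derivatives $\partial_j'$ in $g'$. The same two bounds hold. They control three of the four terms in
\[
\E\la\phi,S\chi\ra=\E\la\phi^\uparrow+\phi^\downarrow,\chi^\uparrow+\chi^\downarrow\ra .
\]
For the fourth term, operators in $g$ commute with operators in $g'$. Hence Lemma~\ref{lm.cross} and (E5) give
\[
|\E\la\phi^\uparrow,\chi^\uparrow\ra|=\Big|\sum_{i,j}\E\la A_i^*\partial_j'\phi,A_j^*\partial_i\chi\ra\Big|\le m\|V\|\le\|\Lambda\| .
\]
Adding the four bounds and letting $\varepsilon\to0$, we obtain
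\[
|\E\la\phi,S\chi\ra|\le\Theta:=2\sqrt{(1+2A)\|Q_n\|/n}+4(1+2A)\|T\| .
\]

Consequently, multiplication by $S$ or by $S^*$ maps $\mathcal P_{m-1}$ into $\mathcal P_m$ with norm at most $\Theta$. Now $\tr(S^*S)^m$ is the squared Hilbert--Schmidt norm of an alternating product $\cdots SS^*S$ with $m$ factors. Working column by column,
\[
\E\|S\|^{2m}\le\E\tr(S^*S)^m\le\Theta^{2m-2}\E\|S\|_{\HS}^2\le\Theta^{2m-2}\tr Q_n/n\le r_n\Theta^{2m}.
\]
Since $r_n\le e^m$, we get $\E\|S\|\le\sqrt e\,\Theta$. Lemma~\ref{lm.band}(a) bounds $\|T\|$ and completes the upper bound.

\emph{Lower bound.} The second term in (\ref{exact}) is a lower bound by (\ref{main3}). For the first, put $S_0=\widehat\Sigma-\Sigma$ and let $z$ be a leading unit eigenvector of $Q_n$. By (E4) it suffices to show that $\E\|S_0z\|^2\ge c_A\|Q_n\|/n$ for some $c_A>0$ depending only on $A$.

Write $\bX=\sum_ig_iA_i$ and $x_j=A_j^*z$. Wick's formula and Lemma~\ref{lm.cross} give
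\[
\E\|S_0z\|^2=\sum_{i,j}\|A_ix_j\|^2+\sum_{i,j}\la A_ix_j,A_jx_i\ra\ge\sum_j\la x_j,(T-V)x_j\ra .
\]
If $\log(er_n)\ge2A$, then $V\preceq T/2$. The right side is then at least $\frac12\la z,(\E\bX T\bX^*)z\ra=\|Q_n\|/(2n)$.

Otherwise $r_n\le e^{2A}$. Let $\Gamma$ be the covariance matrix of $\bX^*z$. Then $\|Q_n\|/n=\tr(T\Gamma)\le\|T\|_{\HS}\|\Gamma\|_{\HS}$, so
\[
\E\|S_0z\|^2\ge\E\la z,S_0z\ra^2=2\|\Gamma\|_{\HS}^2\ge\frac{2\|Q_n\|}{nr_n}\ge2e^{-2A}\frac{\|Q_n\|}n .\qquad\square
\]

\subsection{Technical lemmas and their proofs}\label{ap.lem}

\begin{lemma}\label{lm.cross}
Let $(A_i)$ be Hilbert--Schmidt operators with $\|\sum_ic_iA_i\|_{\HS}^2\le v^2\sum_ic_i^2$ for all real $(c_i)$. Then
\begin{equation}\label{crossing}
\Big|\sum_{i,j}\la A_ix_j,A_jy_i\ra\Big|\le v^2\Big(\sum_j\|x_j\|^2\Big)^{1/2}\Big(\sum_i\|y_i\|^2\Big)^{1/2}.
\end{equation}
Suppose that $V$ dominates $G=\sum_ig_iA_i$. Then
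\[
\Big|\sum_{i,j}\la A_ix_j,A_jx_i\ra\Big|\le\sum_j\la x_j,Vx_j\ra .
\]
Moreover, for symmetric $B$, (\ref{crossing}) holds for the family $(BA_i^*)$ with $v^2=\|BVB\|$.
\end{lemma}

{\bf Proof.} In orthonormal coordinates, the sum in (\ref{crossing}) equals
\[
\sum_{a,b,c}\Big(\sum_i(A_i)_{ab}(y_i)_c\Big)\Big(\sum_j(A_j)_{ac}(x_j)_b\Big).
\]
The sum of squares of the first factor is $\sum_c\|\sum_i(y_i)_cA_i\|_{\HS}^2\le v^2\sum_i\|y_i\|^2$. The second factor is treated in the same way. The Cauchy--Schwarz inequality gives (\ref{crossing}).

For the remaining claims we may assume that $V$ is invertible, by adding $\varepsilon I$ and letting $\varepsilon\to0$. Domination says that $\widetilde A_i=A_iV^{-1/2}$ satisfies $\sum_i\la M,\widetilde A_i\ra_{\HS}^2\le\|M\|_{\HS}^2$ for all $M$. By duality, $(\widetilde A_i)$ satisfies the hypothesis with $v=1$. The second claim is (\ref{crossing}) for $(\widetilde A_i)$ and the vectors $V^{1/2}x_j$. The third follows from $BA_i^*=BV^{1/2}\widetilde A_i^*$. $\square$

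\medskip
In the next lemma $G=\sum_ig_iA_i$ is a finite sum, and $\psi$ and $\phi$ are vector-valued functions of $g$. We write $\|\psi\|_2^2=\E\|\psi\|^2$ and $\partial_i^*=g_i-\partial_i$. Put
\[
G^+\psi=\sum_iA_i\partial_i^*\psi,\qquad G^-\psi=\sum_iA_i\partial_i\psi,
\]
so that $G\psi=G^+\psi+G^-\psi$. The adjoint of $G^\pm$ is $(G^*)^\mp$.

\begin{lemma}\label{lm.herm}
Suppose that $V$ dominates $G$, and let $T=\E G^*G$.
\begin{enumerate}[(a)]
\item If $\psi$ is a polynomial of degree at most $k$, then $\|G^+\psi\|_2^2\le\E\la\psi,(T+kV)\psi\ra$.
\item If $\phi$ is a polynomial of degree at most $k$ and $B$ is symmetric, then
\[
\|B(G^*)^+\phi\|_2^2\le\big(\|\E GB^2G^*\|+k\|BVB\|\big)\|\phi\|_2^2 .
\]
\item If $\psi$ is smooth, and $\psi$ and its gradient are square integrable, then
\[
\|G\psi\|_2^2\le\big(4\|\E GG^*\|+2\|T\|\big)\|\psi\|_2^2+6\sum_i\|V^{1/2}\partial_i\psi\|_2^2 .
\]
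\end{enumerate}
\end{lemma}

{\bf Proof.} By (E5) and Lemma~\ref{lm.cross},
\begin{equation}\label{plus}
\|G^+\psi\|_2^2=\E\la\psi,T\psi\ra+\sum_{i,j}\E\la A_i\partial_j\psi,A_j\partial_i\psi\ra\le\E\la\psi,T\psi\ra+\sum_i\|V^{1/2}\partial_i\psi\|_2^2 .
\end{equation}
For degree at most $k$, the last sum is at most $k\|V^{1/2}\psi\|_2^2$. This proves (a). The same calculation for the family $(BA_i^*)$ proves (b).

For (c), let $s_0=\|\E GG^*\|$, which we may assume is positive. Let $\psi_k$ be the component of $\psi$ in the $k$-th Hermite chaos. Apply (b) with $B=(s_0I+kV)^{-1/2}$. Both terms in the bracket are at most one. By duality,
\[
\|G^-\psi_k\|_2^2\le2\|B^{-1}\psi_k\|_2^2=2s_0\|\psi_k\|_2^2+2k\|V^{1/2}\psi_k\|_2^2 .
\]
The functions $G^-\psi_k$ lie in different chaoses, and so are orthogonal. For polynomial $\psi$, summing over $k$ and using (E5) gives
\[
\|G^-\psi\|_2^2\le2s_0\|\psi\|_2^2+2\sum_i\|V^{1/2}\partial_i\psi\|_2^2 .
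\]
Combine this with (\ref{plus}) and $\|G\psi\|_2^2\le2\|G^+\psi\|_2^2+2\|G^-\psi\|_2^2$. For general $\psi$, apply the result to the partial sums of the Hermite expansion and use Fatou's lemma. $\square$

\begin{lemma}\label{lm.band}
Let $\{X_t\}$ be weakly stationary, and let $a=(a_1,\dots,a_n)$.
\begin{enumerate}[(a)]
\item $\|T\|\le44\max_k\tr\Sigma^{[k]}$.
\item There is a matrix $V$ dominating $\bX$ with $\|V\|\le44a_{(1)}$ and $\w(V)\lesssim\w(a)$.
\item If the process is Gaussian, then $\E\sup_\theta I_n(\theta)\lesssim\Delta_n$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Each band $B_k$ consists of two arcs of length $\pi/n$. Let $J$ be one of them, and consider the seminorm $\|y\|_J^2=\int_J\la y(\theta),F(d\theta)y(\theta)\ra$. If $y$ is a fixed vector $y_0$ times a scalar function bounded by one, then $\|y\|_J^2\le a_k\|y_0\|^2$.

For $\theta,\theta'\in J$, write $\widehat m(\theta)=\widehat m(\theta')+\int_{\theta'}^\theta\widehat m'(s)\,ds$. Minkowski's inequality gives
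\[
\|\widehat m\|_J\le a_k^{1/2}\Big\{\|\widehat m(\theta')\|+\int_J\|\widehat m'(s)\|\,ds\Big\}.
\]
Squaring and averaging over $\theta'\in J$,
\[
\|\widehat m\|_J^2\le2a_k\Big\{\frac n\pi\int_J\|\widehat m\|^2+\frac\pi n\int_J\|\widehat m'\|^2\Big\}.
\]
Let $\bar a$ be the function equal to $a_k$ on $B_k$, and let $\tau=\operatorname{diag}(t/n)_{t\le n}$. Sum over the arcs and use (\ref{spec}). This shows that $\bX$ is dominated by
\[
V=4\{\sT(\bar a)+\pi^2\tau\,\sT(\bar a)\,\tau\},
\]
and $\|V\|\le4(1+\pi^2)a_{(1)}\le44a_{(1)}$. Since $\la x,Tx\ra=n^{-1}\int|\widehat x|^2\tr F(d\theta)$, the same argument for the scalar measure $\tr F$ proves (a).

Now let $0\preceq P\preceq I$ with $\tr P\le j$. The matrices $\sT(1_{B_k})$ are non-negative, have trace one, and sum to $I$. So the numbers $\tr\{P\sT(1_{B_k})\}$ lie in $[0,1]$ and have sum at most $j$. Hence $\tr\{P\sT(\bar a)\}\le\sum_{i\le j}a_{(i)}$, where $a_{(i)}=0$ for $i>n$. The same holds for $\tau P\tau$. Therefore
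\begin{equation}\label{kyfan}
\tr(PV)\le44\sum_{i\le j}a_{(i)}\le44\,\w(a)\sum_{i\le j}\frac1{\log(i+1)}\lesssim\frac{j\,\w(a)}{\log(j+1)} .
\end{equation}
Taking $P$ to be the projection on the $j$ leading eigenvectors of $V$ proves (b).

For (c), take the grid $\vartheta_l=2\pi l/(8n)$, $l=1,\dots,8n$. Bernstein's inequality for trigonometric polynomials of degree $n$ gives
\[
\sup_\theta\|\bX\be_\theta\|\le(1-\pi/8)^{-1}\max_l\|\bX\be_{\vartheta_l}\| .
\]
Each $\bX\be_{\vartheta_l}$ is Gaussian with mean squared norm at most $\|T\|$. By domination, its variance in any unit direction is at most $v_l=\la\be_{\vartheta_l},V\be_{\vartheta_l}\ra$.

We have $\sum_l\be_{\vartheta_l}\be_{\vartheta_l}^*=8I$. So (\ref{kyfan}) applies with $P$ equal to one eighth of the sum of any $j$ of these terms. This gives $\w(v)\lesssim\w(a)$. By (E1) and a union bound,
\[
P\Big(\max_l\|\bX\be_{\vartheta_l}\|>\|T\|^{1/2}+x\Big)\le\sum_{j\ge1}(j+1)^{-x^2/\{2\w(v)\}} .
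\]
Integrating this tail and using (a) proves (c). $\square$

\begin{lemma}\label{lm.dec}
Let $(\xi_i)$ be as in Condition~\ref{con.lin}. Let $(g_i)$ and $(g_j')$ be independent standard normal sequences, and let $C_{ij}=A_iA_j'^*$ be the coefficients of two data operators. For $u\ge1$,
\[
\Big(\E\Big\|\sum_{i,j}(\xi_i\xi_j-\delta_{ij})C_{ij}\Big\|^u\Big)^{1/u}\le CK^2\Big(\E\Big\|\sum_{i,j}g_ig_j'C_{ij}\Big\|^u\Big)^{1/u}.
\]
\end{lemma}

{\bf Proof.} It suffices to treat finite sums. Indeed, Fatou's lemma applies on the left, and the partial sums on the right are conditional expectations of the full sum.

Let $U$ be a uniformly random subset of the indices. The off-diagonal part equals $4\E_U\sum_{i\in U,j\notin U}\xi_i\xi_jC_{ij}$. For fixed $U$, the inner sum has the law of $\sum_{i\in U,j\notin U}\xi_i\xi_j'C_{ij}$, where $\xi'$ is an independent copy of $\xi$. This is a conditional expectation of $\sum_{i,j}\xi_i\xi_j'C_{ij}$. We have $P(|\xi_i|>x)\le CP(CK|g_i|>x)$. By (E2) and (E3) we can therefore replace $\xi$ by $g$, and then $\xi'$ by $g'$, at the cost of a factor $CK$ each time.

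For the diagonal part, $P(|\xi_i^2-1|>x)\le CP(CK^2|g_ig_i'|>x)$. By (E2) and (E3), its $L^u$ norm is at most $CK^2$ times that of $\sum_ig_ig_i'C_{ii}$. This last sum is the average of $\sum_{i,j}\varepsilon_i\varepsilon_jg_ig_j'C_{ij}$ over independent signs $\varepsilon_i$. For fixed signs, that sum has the law of $\sum_{i,j}g_ig_j'C_{ij}$. Jensen's inequality completes the proof. $\square$

\section{Proofs of theoretical results in Section~\ref{sec.hd}}

\paragraph{Proof of Proposition~\ref{pr.hd}}
Fix $J\subset\{1,\dots,p\}$ with $|J|=s$. The process $\big((\Sigma_{jj}+\mu I)^{-1/2}X_{tj}\big)_{j\in J}$ satisfies Condition~\ref{con.lin}. Its covariance has norm at most $\kappa_s$.

Each band has length $2\pi/n$. So the band covariances of this process have trace at most $sN_\mu/n$ and norm at most $\kappa_s\cM_s/n$. With $u=2s\log(ep)$, it follows that $\Delta_n(u)\le2\delta$.

Apply Theorem~\ref{th.cross} to this process paired with itself, with $h=0$. Then take a union bound over the at most $p^s$ sets $J$. This proves (\ref{rip}).

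For $\Phi$ supported on one component, (\ref{rip}) gives
\[
(1-\epsilon)\Sigma_{jj}-\epsilon\mu I\preceq\widehat\Sigma_{jj}\preceq(1+\epsilon)\Sigma_{jj}+\epsilon\mu I .
\]
The eigenvalue bounds follow from the min--max principle. When $\epsilon\ge1$, the lower bound is trivial because $\widehat\omega_{jl}\ge0$. $\square$

\section{Existing results used in the proofs}\label{ap.known}

Facts (E1)--(E3) are in Chapters~2, 3, 4 and~6 of Ledoux and Talagrand (1991). Fact (E4) is in Section~3.2 of de la Pe\~na and Gin\'e (1999), and (E5) is in Chapter~1 of Nualart (2006). In (E1)--(E4), the random vectors take values in a separable Banach space, and $u\ge1$.

\begin{enumerate}[(E1)]
\item Let $Z$ be centered Gaussian, and let $\sigma_*^2$ be the supremum of the variances of its linear functionals of norm one. Then $P(\|Z\|>\E\|Z\|+x)\le e^{-x^2/(2\sigma_*^2)}$. Hence $(\E\|Z\|^u)^{1/u}\le\E\|Z\|+C\sigma_*\sqrt u$.

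\item If the $Z_k$ are independent and symmetric, then $P(\max_k\|Z_k\|>x)\le2P(\|\sum_kZ_k\|>x)$. If they are independent and centered, multiplying them by independent random signs changes the $L^u$ norm of $\|\sum_kZ_k\|$ by a factor between $1/2$ and $2$.

\item Let $(\eta_i)$ and $(\eta_i')$ be sequences of independent symmetric real variables. Suppose that $P(|\eta_i|>x)\le bP(|\eta_i'|>x)$ for some $b\ge1$ and all $i$ and $x>0$. Then, for fixed vectors $z_i$, we have $\E\|\sum_i\eta_iz_i\|^u\le b^u\E\|\sum_i\eta_i'z_i\|^u$.

\item If $Z$ is a Gaussian polynomial of degree at most two with vector coefficients, or an $L^2$ limit of such polynomials, then $(\E\|Z\|^2)^{1/2}\le C\E\|Z\|$.

\item In Gaussian $L^2$ space, $\partial_i^*=g_i-\partial_i$ is the adjoint of $\partial_i$, and
\[
\E\la\partial_i^*\phi,\partial_j^*\chi\ra=\delta_{ij}\E\la\phi,\chi\ra+\E\la\partial_j\phi,\partial_i\chi\ra .
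\]
The operator $\partial_i$ maps the $k$-th Hermite chaos into the $(k-1)$-th. If $\psi=\sum_k\psi_k$ is the chaos expansion, then $\sum_i\|\partial_i\psi\|_2^2=\sum_kk\|\psi_k\|_2^2$.
\end{enumerate}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Adamczak, R., Lata{\l}a, R. and Meller, R. (2020). Hanson--Wright inequality in Banach spaces. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56.

Bandeira, A. S., Boedihardjo, M. T. and van Handel, R. (2023). Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234.

Bandeira, A. S., Cipolloni, G., Schr\"oder, D. and van Handel, R. (2024). Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv preprint.

Banna, M., Merlev\`ede, F. and Youssef, P. (2016). Bernstein-type inequality for a class of dependent random matrices. \emph{Random Matrices Theory Appl.} 5.

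Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. \emph{Ann. Statist.} 43.

Cai, T. T., Han, R. and Zhang, A. R. (2022). On the non-asymptotic concentration of heteroskedastic Wishart-type matrix. \emph{Electron. J. Probab.} 27.

de la Pe\~na, V. H. and Gin\'e, E. (1999). \emph{Decoupling: From Dependence to Independence}. Springer.

Fang, Q., Guo, S. and Qiao, X. (2022). Finite sample theory for high-dimensional functional/scalar time series with applications. \emph{Electron. J. Stat.} 16. Theorem numbers refer to the arXiv version, first posted in 2020.

Guo, S. and Qiao, X. (2023). On consistency and sparsity for high-dimensional functional time series with application to autoregressions. \emph{Bernoulli} 29.

Haagerup, U. and Pisier, G. (1993). Bounded linear operators between $C^*$-algebras. \emph{Duke Math. J.} 71.

Han, F. and Li, Y. (2020). Moment bounds for large autocovariance matrices under dependence. \emph{J. Theoret. Probab.} 33.

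Koltchinskii, V. and Lounici, K. (2017). Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli} 23.

Lata{\l}a, R., van Handel, R. and Youssef, P. (2018). The dimension-free structure of nonhomogeneous random matrices. \emph{Invent. Math.} 214.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Nou, A. (2004). Non injectivity of the $q$-deformed von Neumann algebra. \emph{Math. Ann.} 330.

Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.

Petz, D. (1996). Monotone metrics on matrix spaces. \emph{Linear Algebra Appl.} 244.

van Delft, A. and Eichler, M. (2020). A note on Herglotz's theorem for time series on function spaces. \emph{Stochastic Process. Appl.} 130.

van Handel, R. (2018). Chaining, interpolation and convexity II: The contraction principle. \emph{Ann. Probab.} 46.

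Zhivotovskiy, N. (2024). Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle. \emph{Electron. J. Probab.} 29.

\endgroup
\end{document}
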